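# Quantitative Parallel Moves: Marks, Grades, and Orthogonal Systems

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Calculating by rules involves choices, since a formula can usually be simplified in several places. *Confluence* says that these choices can always be reconciled, and it is what allows a set of oriented equations to serve as a model of computation. The classical guarantee of confluence in the absence of termination is *orthogonality*: if left-hand sides repeat no variable and do not overlap, then any two reductions from a term can be joined [3, 4].

When equations hold only up to an error [5, 6], it also matters how far apart the joined terms are. Gavazzo and Di Florio [1, 2] developed a theory of rewriting in which every step has a *distance*, taken from a quantale. Confluence then asks that diverging reductions be joined at no greater total distance. In their *graded* systems, a function symbol may rescale the distance of the steps performed below it, and a rule is *balanced* if its two sides rescale each variable alike. Their development culminates in the following result [1, Theorem 4], which yields confluence of graded combinatory logic:

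> *Every balanced orthogonal graded system is confluent.*

How much does this theorem need beyond the classical one? In this paper we give a short, self-contained proof in which the extra work is a single identity.

**From Derivations to Terms.** The proof in [1] uses the method of Tait and Martin-Löf. It defines nested multi-step reduction by weighted inference rules and gives it a graded substitution lemma and an inversion property. It then proves a diamond property, applying the induction hypothesis inside redexes and recombining the resulting distances. Two nested fixed point inductions conclude the argument.

We return to the parallel moves of Rosen and Huet, and write a set of disjoint steps as a *term* with marked leaves. To move such a term past a redex, we rewrite it with the rule of that redex. Balance says that this preserves its weight. No calculus of derivations is needed, and no induction hypothesis is used at a redex. Moreover, each side of a peak keeps its own distance, so that the squares tile as they do for ordinary relations.

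The argument proves somewhat more than the original statement. It bounds the two sides of a valley separately, allows trivial overlaps, and uses only one inequality of the balance condition. It does not need grades to preserve joins.

**Structure of the Paper.** Section 2 shows the idea on an example, and Section 3 fixes the definitions. Section 4 contains the proof and its application to graded combinators. Section 5 discusses earlier work.

## 2. REWRITING A REWRITE STEP: A FIRST EXAMPLE

Take real distances and the rules
$$d(x)\overset{0}{\mapsto}g(x,x),\qquad a\overset{1}{\mapsto}b,$$
where $d$ doubles distances and $g$ leaves them unchanged. We have a peak
$$g(a,a)\xleftarrow{\;0\;}d(a)\xrightarrow{\;2\;}d(b).$$

Record the step on the right as the term $d(m)$, where the new leaf $m=\langle a,1,b\rangle$ stands for the contraction of $a$ to $b$. This term is an instance of $d(x)$, so the first rule rewrites it to $g(m,m)$. The result records the reduction from $g(a,a)$ to $g(b,b)$, which is the one needed to close the peak. Its distance is $1+1=2$, the same as that of $d(m)$, because the rule is balanced.

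If $d$ left distances unchanged, the peak would have distance $1$ and every valley would have distance $2$. Confluence would then fail.

## 3. PRELIMINARIES: GRADED SYSTEMS, *à la* GAVAZZO AND DI FLORIO

**Quantales and Grades.** We fix a commutative integral quantale $(\Omega,\le,\otimes,k)$. This is a complete lattice with a commutative monoid operation $\otimes$ that distributes over joins and whose unit $k$ is the top element. In particular, $\otimes$ is monotone. The main example is the Lawvere quantale $([0,\infty],\ge,+,0)$, where higher in the quantale means shorter in distance.

**Definition 1.** A *grade* is a monotone map $\phi:\Omega\to\Omega$ such that $\phi(k)=k$ and $\phi(\varepsilon\otimes\delta)=\phi(\varepsilon)\otimes\phi(\delta)$. A *graded signature* assigns grades $(\phi_1,\dots,\phi_n)$ to each $n$-ary function symbol $f$.

These assumptions cover all the quantales and change of base functors admitted in [1].

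We write $t|_p$ for the subterm of $t$ at position $p$, and $t[s]_p$ for the result of replacing it by $s$. The root position is $\lambda$. A *function position* is one that holds a function symbol, possibly a constant. The grades of positions and of variables are
$$\partial_\lambda(t)=\mathrm{id},\qquad \partial_{ip}(f(t_1,\dots,t_n))=\phi_i\circ\partial_p(t_i),\qquad \partial_x(t)=\bigotimes_{p\,:\,t|_p=x}\partial_p(t).$$
Tensors of maps are taken pointwise, and an empty tensor is $k$. Notice that $\partial_p(t)$ is a grade and depends only on the path from the root to $p$.

**Graded Rewriting.**

**Definition 2.** A *graded system* is a set of rules $l\overset{\varepsilon}{\mapsto}r$ over a graded signature, with $\varepsilon\in\Omega$. If $t|_p=l\sigma$ for such a rule and a substitution $\sigma$, there is a *step* from $t$ to $t[r\sigma]_p$ of *distance* $\partial_p(t)(\varepsilon)$. We write $t\twoheadrightarrow_\varepsilon s$ if there is a finite, possibly empty, sequence of steps from $t$ to $s$ whose distances have tensor $\ge\varepsilon$.

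Let $R(t,s)$ be the join of the distances of the steps from $t$ to $s$. The weakening rule of [1], which allows distances to be lowered in $\Omega$, does not change this join. By distributivity, the reflexive and transitive closure of $R$ is
$$R^*(t,s)=\bigvee\{\varepsilon\mid t\twoheadrightarrow_\varepsilon s\}.$$

**Definition 3.** A graded system is:

1. *confluent* if, for all terms $t,s,u$,
$$R^*(t,s)\otimes R^*(t,u)\le\bigvee_v R^*(s,v)\otimes R^*(u,v);$$
2. *balanced* if $\partial_x(l)=\partial_x(r)$ for every rule $l\mapsto r$ and every variable $x$;
3. *orthogonal* if its left-hand sides are linear and it has no critical pair. The latter means the following, for rules $l\mapsto r$ and $l'\mapsto r'$ renamed apart: if $l'$ unifies with $l|_p$ at a function position $p$ of $l$, then $p=\lambda$ and the two rules are variants, distances being disregarded.

**Remark 1.** As usual, we require that in an orthogonal system every variable of $r$ occurs in $l$. This convention is tacit in [1] and explicit in [7]. The theorem is false without it. If $h$ has the grade that is constantly $k$, the single rule $c\overset{k}{\mapsto}h(x)$ is balanced and has no critical pair, yet $c$ has the distinct normal forms $h(x)$ and $h(y)$.

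## 4. CONFLUENCE AND ORTHOGONALITY

We shall use only the following three properties, for all rules $l\mapsto r$ and $l'\mapsto r'$.

- **(L)** The term $l$ is linear.
- **(O)** Overlaps are trivial: if $p$ is a function position of $l$ and $(l\sigma)|_p=l'\sigma'$, then $(l\sigma)[r'\sigma']_p=r\sigma$.
- **(G)** $\partial_x(l)\le\partial_x(r)$ for every variable $x$ of $l$.

Conditions (L) and (O) are the usual *weak orthogonality*. A balanced orthogonal system clearly satisfies (L) and (G). It also satisfies (O). Indeed, the premise of (O) shows that $l|_p$ and $l'$ unify once renamed apart, so $p=\lambda$ and the rules are variants. Since the instance $l\sigma$ determines $\sigma$ on the variables of $r$, we get $r'\sigma'=r\sigma$.

### 4.1 Marked Terms

**Definition 4.** A *mark* is a triple $\langle l\sigma,\varepsilon,r\sigma\rangle$, where $l\overset{\varepsilon}{\mapsto}r$ is a rule and $\sigma$ is a substitution of ordinary terms. A *marked term* is a term in which marks may occur as additional leaves.

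Replacing every mark of a marked term $A$ by its first component gives the *source* of $A$. Replacing every mark by its third component gives the *target*. We write $A:t\rightrightarrows s$ if $A$ has source $t$ and target $s$. The *weight* of $A$ is
$$|A|=\bigotimes_p\partial_p(A)(\varepsilon_p),$$
where $p$ ranges over the positions of the marks of $A$, and $\varepsilon_p$ is the middle component of the mark at $p$.

Thus a step is a marked term with one mark, and its distance is its weight. An ordinary term $t$ is a marked term $t:t\rightrightarrows t$ of weight $k$.

**Lemma 1.**

1. *If $A:t\rightrightarrows s$, then $t\twoheadrightarrow_{|A|}s$.*
2. *If $t$ is an ordinary term and $\theta$ substitutes marked terms for variables, then*
$$|t\theta|=\bigotimes_x\partial_x(t)(|x\theta|).\tag{$*$}$$

*Proof.* For the first item, perform the marked steps one at a time. Marks are leaves, so none of these steps alters the path to another. Their distances are therefore the factors of $|A|$.

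For the second item, the marks of $t\theta$ lie at the positions $pq$ where $t|_p$ is a variable $x$ and $x\theta$ has a mark at $q$. We have $\partial_{pq}(t\theta)=\partial_p(t)\circ\partial_q(x\theta)$, and $\partial_p(t)$ preserves finite tensors. Hence the marks at or below $p$ contribute $\partial_p(t)(|x\theta|)$. Grouping the positions $p$ by variable gives $(*)$. ∎

### 4.2 Parallel Moves

**Lemma 2.** *Assume* (L), (O), *and* (G). *Given $A:t\rightrightarrows s$ and $B:t\rightrightarrows u$, there are a term $v$ and marked terms $A':u\rightrightarrows v$ and $B':s\rightrightarrows v$ such that $|A|\le|A'|$ and $|B|\le|B'|$.*

$$\begin{array}{ccc}
t&\xrightarrow{\;A\;}&s\\
{\scriptstyle B}\big\downarrow&&\big\downarrow{\scriptstyle B'}\\
u&\xrightarrow{\;A'\;}&v
\end{array}$$

*Proof.* We proceed by induction on $t$.

Suppose first that neither $A$ nor $B$ is itself a mark. If $t$ is a variable, take $A'=B'=t$. Otherwise $A=f(A_1,\dots,A_n)$ and $B=f(B_1,\dots,B_n)$. Apply the induction hypothesis to each pair $A_i,B_i$, and put $A'=f(A'_1,\dots,A'_n)$ and $B'=f(B'_1,\dots,B'_n)$. By $(*)$ and monotonicity,
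$$|A|=\bigotimes_i\phi_i(|A_i|)\le\bigotimes_i\phi_i(|A'_i|)=|A'|,$$
and likewise for $B$.

Since the statement is symmetric, we may now assume that $A=\langle l\sigma,\varepsilon,r\sigma\rangle$. There are two cases.

1. *$B$ has a mark $\langle l'\sigma',\delta,r'\sigma'\rangle$ at a function position $p$ of $l$.* Put
$$A'=u,\qquad B'=B[r'\sigma']_p.$$
The source of $B'$ is $(l\sigma)[r'\sigma']_p$, which is $r\sigma=s$ by (O). Its target is still $u$. The weight $|B'|$ is $|B|$ with one factor deleted, and $|A'|=k$. Both inequalities follow because $k$ is the top element.

2. *$B$ has no mark at a function position of $l$.* Since its source is $l\sigma$, the term $B$ has the same symbol as $l$ at each such position. By (L), we can write $B=l\theta$, where $x\theta$ is the subterm of $B$ at the unique position of $x$ in $l$. For $x$ not in $l$, set $x\theta=x\sigma$. Then every $x\theta$ has source $x\sigma$. Let $x\tau$ be its target, so that $u=l\tau$, and put
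$$A'=\langle l\tau,\varepsilon,r\tau\rangle,\qquad B'=r\theta.$$
We have $A':l\tau\rightrightarrows r\tau$ and $B':r\sigma\rightrightarrows r\tau$, with $|A'|=\varepsilon=|A|$. Finally, $|x\theta|=k$ for $x$ not in $l$, so $(*)$ and (G) give
$$|B|=\bigotimes_x\partial_x(l)(|x\theta|)\le\bigotimes_x\partial_x(r)(|x\theta|)=|B'|.\qquad∎$$

**Theorem 1.** *In a graded system satisfying* (L), (O), *and* (G), *if $t\twoheadrightarrow_\varepsilon s$ and $t\twoheadrightarrow_\delta u$, then there is a term $v$ such that $s\twoheadrightarrow_\delta v$ and $u\twoheadrightarrow_\varepsilon v$. Consequently, the system is confluent. In particular, every balanced orthogonal graded system is confluent.*

*Proof.* Write the two reductions as sequences of marked terms $A_1,\dots,A_m$ and $B_1,\dots,B_n$, with $\varepsilon\le\bigotimes_i|A_i|$ and $\delta\le\bigotimes_j|B_j|$. Place them along the top and the left of an $m\times n$ grid, and fill the grid with the squares of Lemma 2.

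Weights do not decrease from left to right or from top to bottom. The bottom is therefore a sequence $A'_1,\dots,A'_m$ from $u$ to some term $v$, with $|A_i|\le|A'_i|$. The right side is a sequence $B'_1,\dots,B'_n$ from $s$ to $v$, with $|B_j|\le|B'_j|$. By the first item of Lemma 1, $u\twoheadrightarrow_\varepsilon v$ and $s\twoheadrightarrow_\delta v$.

It follows that $\varepsilon\otimes\delta\le\bigvee_v R^*(s,v)\otimes R^*(u,v)$. Taking the join over all such $\varepsilon$ and $\delta$ gives confluence, by distributivity. ∎

**Remark 2.** The identity $(*)$ uses the fact that grades preserve tensors. It is suspected in [1] that the theorem does not extend to *lax* homomorphisms, which satisfy only $\phi(\varepsilon)\otimes\phi(\delta)\le\phi(\varepsilon\otimes\delta)$. This is indeed so. Add to the balanced orthogonal system of Section 2 a unary symbol $h$ with the lax grade $\varepsilon\mapsto\sqrt\varepsilon$. The peak
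$$h(g(a,a))\xleftarrow{\;0\;}h(d(a))\xrightarrow{\;\sqrt2\;}h(d(b))$$
has distance $\sqrt2$. The only common reduct of its ends is $h(g(b,b))$, and reaching it from the left end takes two steps of distance $1$.

### 4.3 Graded Combinators

Graded combinatory logic [1] is a system over the Lawvere quantale. Application has identity grades and is written by juxtaposition, associating to the left. The unary symbol $!_n$ has as its grade multiplication by $n\in[0,\infty]$, where we take $0\cdot\infty=\infty\cdot0=0$. The rules, all of distance $0$, are
$$\mathsf B\,x\,y\,z\mapsto x\,(y\,z),\qquad \mathsf C\,x\,y\,z\mapsto x\,z\,y,\qquad \mathsf K\,x\,(!_0y)\mapsto x,$$
$$\mathsf D\,(!_1x)\mapsto x,\qquad \delta_{n,m}\,(!_{nm}x)\mapsto\;!_n!_mx,\qquad \mathsf F_n\,(!_nx)\,(!_ny)\mapsto\;!_n(x\,y),$$
$$\mathsf W_{n,m}\,x\,(!_{n+m}y)\mapsto x\,(!_ny)\,(!_my).$$

**Theorem 2** ([1, Theorem 5]). *Graded combinatory logic is confluent.*

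*Proof.* The rules are left-linear. They are balanced because $0\varepsilon=0$, $1\varepsilon=\varepsilon$, $(nm)\varepsilon=n(m\varepsilon)$, and $(n+m)\varepsilon=n\varepsilon+m\varepsilon$.

Each combinator heads exactly one left-hand side. A proper non-variable subterm of a left-hand side either begins with some $!_n$ or is a combinator with too few arguments, so it unifies with no left-hand side. Hence the system is orthogonal, and Theorem 1 applies. ∎

## 5. CONCLUSION, RELATED, AND FUTURE WORK

Confluence of orthogonal graded systems follows from one induction on terms and one grid. Balance enters only in the last line of the proof of Lemma 2, where it compares the weights of $l\theta$ and $r\theta$. The argument is first-order. In calculi with binders, substitution can nest redexes that were disjoint, so marks could no longer be leaves. Finding an equally direct proof for graded $\lambda$-calculi is a natural next step.

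**Related Work.** The framework, the theorem on orthogonal systems, and its application to combinators are due to Gavazzo and Di Florio [1]; see also the conference version [2]. Their proof is the closest earlier work, and we know of no other proof of the theorem. Their critical pair criteria are separate results, which we neither use nor reprove. Later work on quantitative rewriting includes graded narrowing [7] and a quantitative rewriting logic [8].

The unweighted skeleton of Lemma 2 is classical. Confluence of orthogonal systems goes back to Rosen [3], and we follow the parallel reduction argument of Huet [4], which is also presented in [9]. The treatment of trivial overlaps is the simplest case of Huet's argument for parallel closed systems. Representing reductions by terms is the idea behind the proof terms of Meseguer [10] and Terese [11, Chapter 8], and our marked terms are a version of these without nesting. What we add is the weight of a marked term, together with the observation that parallel moves never worsen the weight of either side.

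## REFERENCES

[1] F. Gavazzo and C. Di Florio. Quantitative and Metric Rewriting: Abstract, Non-Expansive, and Graded Systems. arXiv preprint, June 2022.

[2] F. Gavazzo and C. Di Florio. Elements of Quantitative Rewriting. *Proc. ACM Program. Lang.* 7 (POPL), 2023.

[3] B. K. Rosen. Tree-Manipulating Systems and Church-Rosser Theorems. *J. ACM* 20(1):160–187, 1973.

[4] G. Huet. Confluent Reductions: Abstract Properties and Applications to Term Rewriting Systems. *J. ACM* 27(4):797–821, 1980.

[5] F. W. Lawvere. Metric Spaces, Generalized Logic, and Closed Categories. *Rend. Sem. Mat. Fis. Milano* 43:135–166, 1973.

[6] R. Mardare, P. Panangaden, and G. Plotkin. Quantitative Algebraic Reasoning. In *LICS*, 2016.

[7] M. Ayala-Rincón, T. A. de Lima, G. Ehling, and T. Kutsia. Graded Quantitative Narrowing. arXiv:2507.19630, 2025.

[8] B. Dundua, G. Ehling, S. Escobar, M. Fernández, and T. Kutsia. Quantitative Equational Rewriting. In *MFCS*, LIPIcs 386, 76:1–76:18, 2026.

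[9] F. Baader and T. Nipkow. *Term Rewriting and All That*. Cambridge University Press, 1998.

[10] J. Meseguer. Conditional Rewriting Logic as a Unified Model of Concurrency. *Theoret. Comput. Sci.* 96(1):73–155, 1992.

[11] Terese. *Term Rewriting Systems*. Cambridge University Press, 2003.
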